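\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate, booktabs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gt}{\widetilde{G}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}

\title[Endomorphism fields of simple abelian varieties]{Automorphisms of division algebras and endomorphism fields of simple abelian varieties}
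\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g \ge 1$, we determine the largest degree of the field of definition of the endomorphisms of an absolutely simple abelian variety of dimension $g$ in characteristic zero. The answer is an explicit arithmetic function of maximal order $e^{\gamma}g^2\log\log g$. We obtain the extremal varieties, over number fields, by descent along automorphisms of their endomorphism algebras.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $A$ be an abelian variety of dimension $g$ over a field $k$ of characteristic zero. Let $k_A$ be its \emph{endomorphism field}, that is, the smallest extension of $k$ over which all the geometric endomorphisms of $A$ are defined. In this paper, we find the exact maximum of $[k_A:k]$ as $A$ runs over the absolutely simple abelian varieties of dimension $g$.

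The answer involves two arithmetic functions. The first one is
$$a(g) := \max\{m \ge 1 : \varphi(m) \text{ divides } g\},$$
where $\varphi$ is Euler's function. For the second one, we call a pair $(d,m)$ of odd integers greater than $1$ \emph{admissible for $g$} if
\begin{enumerate}[1.]
\item $d$ is squarefree and $d^2$ divides $g$;
\item $\varphi(m)$ divides $2g/d$;
\item $\gcd(d, p-1) > 1$ for every prime $p \mid m$.
\end{enumerate}
We write $\epsilon(m)$ for the largest power of $2$ which divides $p-1$ for every prime $p \mid m$, and set
$$b(g) := \max\left\{\frac{2m}{d\,\epsilon(m)} : (d,m) \text{ admissible for } g\right\},$$
with $b(g) = 0$ if there is no admissible pair.

\begin{thm}\label{thm:main}
Let $g \ge 1$, and put $s(g) := g\cdot\max\{a(g), b(g)\}$.
\begin{enumerate}[(i)]
\item Every absolutely simple abelian variety $A$ of dimension $g$ over a field $k$ of characteristic zero satisfies $[k_A:k] \le s(g)$.
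\item There exist a number field $k$ and an absolutely simple abelian variety $A$ of dimension $g$ over $k$ such that $[k_A:k] = s(g)$.
\end{enumerate}
\end{thm}

\noindent
The function $s(g)$ is very irregular, as the next statement shows.

\begin{cor}\label{cor:main}
If the odd part of $g$ is squarefree, then $s(g) = g\,a(g)$. In particular, $s(g) = 2g$ when $g$ is odd and squarefree. On the other hand,
$$\limsup_{g \to \infty} \frac{s(g)}{g^2 \log\log g} = e^{\gamma},$$
where $\gamma$ is Euler's constant.
\end{cor}

Without the simplicity assumption, the problem of bounding $[k_A:k]$ has been solved. Silverberg \cite{sil92} gave a divisibility bound depending only on $g$, and Guralnick--Kedlaya \cite{gk17} made it sharp. R\'emond \cite{rem20} found the exact maximum, which is $2\cdot 6^{g-1}g!$ for all but finitely many $g$. The extremal examples in these works are twists of powers of CM abelian varieties, so they leave the absolutely simple case open. For $g \le 3$, that case can be read off from the classification of Sato--Tate groups \cite{fkrs12, fks21}. We know of no earlier sharp bound valid in every dimension.

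The upper bound is a statement about finite groups of automorphisms of a division algebra. Groups of inner automorphisms have been studied by Aljadeff--Sonn \cite{as94} and, in the language of Severi--Brauer varieties, by Shramov \cite{shr20} and Savelyeva \cite{sav25}, who describe them completely in odd prime degree. Like the latter, we use Amitsur's work on finite subgroups of division rings. We need estimates in arbitrary degree, which we deduce from Kneser's theorem on radical extensions, and we also have to control the action on the centre.

For the lower bound, we look for an abelian variety whose Galois conjugates are isomorphic to itself, by isomorphisms which move the endomorphisms in a prescribed way. Such a variety descends to a smaller field, over which it loses its endomorphisms. For CM abelian varieties, descent of this kind goes back to Shimura \cite{shi71} and Yoshida \cite{yos81}. In the non-commutative cases, we first build a very symmetric CM point, which is not simple, and then pass to the generic point of its PEL family. Moduli of abelian varieties with a prescribed Galois action on the endomorphisms appear in recent work of Mudigonda \cite{mud26}. Subfields of odd index in cyclotomic fields, which account for $b(g)$, are used in \cite{gk17} with matrix algebras in place of division algebras. The number field in Theorem~\ref{thm:main}~(ii) depends on $g$, and we make no claim that the bound is attained over $\Q$.

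Section~\ref{sec:background} collects the known results that we use. In Section~\ref{sec:inner}, we estimate finite groups of inner automorphisms, and in Section~\ref{sec:upper} we deduce the upper bound. Section~\ref{sec:descent} contains the descent argument, and Section~\ref{sec:lower} the construction of the extremal varieties. We end with numerical examples in Section~\ref{sec:examples}.

\section{\bf Endomorphism algebras of abelian varieties}\label{sec:background}

For a number field $K$, we let $\mu_K$ be its group of roots of unity, and $w_K := |\mu_K|$. We write $N_p$ for the $p$-part of a positive integer $N$, and $c$ or a bar for complex conjugation. We put $\End^0 := \End\otimes\,\Q$.

\subsection{Albert algebras}
Let $X$ be a polarised complex abelian variety of dimension $g$, and $D \subset \End^0(X)$ a division subalgebra which is stable under the Rosati involution. Let $E$ be the centre of $D$, and write $e = [E:\Q]$ and $d^2 = [D:E]$. If $n$ is the dimension of $H_1(X,\Q)$ over $D$, then
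\begin{equation}\label{eq:dim}
2g = e d^2 n.
\end{equation}
By Albert's classification \cite[\S 21]{mum70}, there are two possibilities. Either $E$ is totally real, and $D$ is $E$ or a totally definite or totally indefinite quaternion algebra; or $E$ is a CM field, on which the Rosati involution acts as $c$. In the second case, an embedding $\rho: E \to \C$ occurs in $\Lie(X)$ with multiplicity $d r_\rho$, where $r_\rho + r_{\bar\rho} = dn$.

The deformations of $X$ which preserve the polarisation and the action of $D$ form an analytic family over a bounded symmetric domain. We need the following cases of \cite[Theorem 5 and Proposition 15]{shi63}.

\begin{thm}[Shimura]\label{thm:shimura}
Keep the notation above.
\begin{enumerate}[(i)]
\item If $D$ is a totally definite quaternion algebra and $n = 1$, then $X$ is not simple.
\item Suppose that $D$ is a totally indefinite quaternion algebra over a totally real field, or that $d \ge 3$ and $r_\rho r_{\bar\rho} \ne 0$ for some $\rho$. Then a very general member of the family has endomorphism algebra $D$.
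\end{enumerate}
\end{thm}

\subsection{Division algebras and radical extensions}
Let $D$ be a central division algebra of degree $d$ over a number field $E$. The class of $D$ in the Brauer group has order exactly $d$, and $[K:E]$ divides $d$ for every field $E \subset K \subset D$. A finite abelian subgroup of $D^\times$ lies in a field, so it is cyclic. Hence a finite $p$-subgroup of $D^\times$ is cyclic or generalised quaternion.

\begin{thm}[Amitsur \cite{ami55}]\label{thm:amitsur}
A non-solvable finite subgroup of $D^\times$ is isomorphic to $\SL_2(\F_5)$, and the $\Q$-algebra which it generates is the quaternion algebra $(-1,-1)$ over $\Q(\sqrt 5)$.
\end{thm}

\begin{thm}[Kneser \cite{kne75}]\label{thm:kneser}
Let $K/E$ be an extension of number fields, and $E^\times \subset R \subset K^\times$ a group with $R/E^\times$ finite. Assume that
\begin{enumerate}[1.]
\item for every odd prime $p$, each $p$-th root of unity in $R$ belongs to $E$;
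\item if $1 \pm \sqrt{-1} \in R$, then $\sqrt{-1} \in E$.
\end{enumerate}
Then $|R/E^\times| = [E(R):E]$.
\end{thm}

\subsection{Specialisation}
The following is due to Serre and Noot \cite{noo95}. We recall the argument in order to keep track of the Galois action.

\begin{lem}\label{lem:specialise}
Let $B$ be an absolutely simple abelian variety over a finitely generated field $k$ of characteristic zero. Then there is an absolutely simple abelian variety $B'$ of the same dimension over a number field $k'$ such that $[k'_{B'}:k'] = [k_B:k]$.
\end{lem}

\begin{proof}
Spread $B$ out to an abelian scheme over a smooth integral $\Q$-scheme of finite type with function field $k$, and fix a prime $\ell$. By Hilbert irreducibility for $\ell$-adic Lie extensions \cite[\S 10.6]{ser97}, there is a closed point whose decomposition group has the same image $\mathcal G$ in $\GL(V_\ell(B))$ as $\Gal(\bar k/k)$. Let $B'$ be the fibre at this point. By Faltings' theorem over finitely generated fields \cite{fw84}, the geometric endomorphism algebras of $B$ and $B'$, tensored with $\Q_\ell$, both equal the commutant of a small open subgroup of $\mathcal G$. So specialisation is an isomorphism between these algebras, and in both cases the Galois group acts through conjugation by $\mathcal G$.
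\end{proof}

\section{\bf Finite groups of inner automorphisms}\label{sec:inner}

In this section, $D$ is a central division algebra of degree $d$ over a number field $E$. We fix a finite subgroup $G_0$ of $D^\times/E^\times$, and let $\Gt$ be its inverse image in $D^\times$.

\subsection{The commutative case}
For an extension of number fields $K/E$, let $T(K/E)$ be the torsion subgroup of $K^\times/E^\times$. This is the cogalois group of Greither--Harrison \cite{gh86}, and the method of the next lemma is standard in that theory.

\begin{lem}\label{lem:cogalois}
The group $T = T(K/E)$ is finite. With $K_1 = E(\mu_K)$, we have:
\begin{enumerate}[(i)]
\item $|T|$ divides $[K:E]\,w_K/w_E$;
\item if $p$ is an odd prime dividing $w_E$, then $|T|_p$ divides $[K:E]$;
\item if $p$ is a prime not dividing $w_E$, then $|T|_p$ divides $[K:K_1]\,w_K$.
\end{enumerate}
\end{lem}

\begin{proof}
There is an exact sequence $1 \to T(K_1/E) \to T \to T(K/K_1)$. All the roots of unity of $K$ lie in $K_1$, so Theorem~\ref{thm:kneser} applies to every finite subgroup of $T(K/K_1)$. Hence $T(K/K_1)$ is finite, of order dividing $[K:K_1]$.

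Let $\Delta = \Gal(K_1/E)$, an abelian group. The map $x \mapsto (\sigma \mapsto \sigma(x)/x)$ embeds $T(K_1/E)$ in the group of cocycles $Z^1(\Delta,\mu_K)$, whose order is $|H^1(\Delta,\mu_K)|\,w_K/w_E$. For a group of prime order $\ell$ acting on a finite cyclic module, $H^1$ is cyclic and killed by $\ell$. By inflation--restriction and induction, it follows that $|H^1(\Delta,\mu_K)|$ divides $|\Delta|$. This proves (i).

Suppose that $p \mid w_K$ and $p \nmid w_E$. Then some $\sigma \in \Delta$ acts on the $p$-part of $\mu_K$ by an exponent $t \not\equiv 1 \bmod p$. Since $\sigma$ is central, $t-1$ kills the cohomology of this $p$-part. So $p \nmid |H^1(\Delta,\mu_K)|$. The same is obvious if $p \nmid w_K$, and (iii) follows.

For (ii), let $R/E^\times$ be the $p$-part of $T$. An element of $R$ whose order modulo $E^\times$ is prime to $p$ lies in $E$. This applies to the roots of unity of order prime to $p$, and to $1\pm\sqrt{-1}$. The $p$-th roots of unity lie in $E$ by assumption. So Theorem~\ref{thm:kneser} gives $|T|_p = [E(R):E]$.
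\end{proof}

\subsection{Reduction to a subfield}

\begin{lem}\label{lem:subfield}
Assume that $\Gt$ has no normal subgroup isomorphic to the quaternion group $Q_8$ or to $\SL_2(\F_5)$. Then there is a field $E \subset K \subset D$ such that
$$|G_0| \le [K:E]\cdot|T(K/E)|.$$
\end{lem}

\begin{proof}
The centre of $\Gt$ has finite index, so its derived group is finite by Schur's theorem. Therefore, the elements of finite order form a normal subgroup $N$ containing the derived group. It is finite, since $N \cap E^\times = \mu_E$.

Let $R \supset E^\times$ be a maximal abelian normal subgroup of $\Gt$, and $C$ its centraliser in $\Gt$. We claim that $C = R$. By maximality, every cyclic subgroup of $C$ which is normal in $\Gt$ lies in $R$, and so is central in $C$.

The group $C \cap N$ is normal in $\Gt$, so it is solvable by Theorem~\ref{thm:amitsur} and our assumption. Let $P$ be a Sylow subgroup of its Fitting subgroup. Then $P$ is normal in $\Gt$, so $P \not\simeq Q_8$. Nor is $P$ a larger generalised quaternion group, because such a group has a characteristic cyclic subgroup which is not central. So $P$ is cyclic, and lies in $R$. Thus the Fitting subgroup of $C\cap N$ is contained in $R$, and is central in $C \cap N$. The Fitting subgroup of a finite solvable group contains its own centraliser, so $C \cap N \subset R$.

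Now let $x \in C$. All commutators of $x$ with elements of $\Gt$ lie in $C \cap N \subset R$. So $\langle R, x\rangle$ is abelian and normal, and $x \in R$. This proves the claim.

Put $K = E(R)$. By the claim, $\Gt/R$ embeds in $\Aut(K/E)$, while $R/E^\times$ is a subgroup of $T(K/E)$.
\end{proof}

\subsection{Algebras of odd degree}

\begin{prop}\label{prop:odd}
Assume that $d$ is odd. Then there is an integer $m \ge 1$ prime to $w_E$ such that $E(\zeta_m)$ embeds in $D$ over $E$, and
$$|G_0| \le d^2\,m/\delta,$$
where $\delta$ is the product of the primes which divide $[E(\zeta_m):E]$ but not $w_E$.
\end{prop}

\begin{proof}
The algebra $D$ contains no quadratic extension of $E$, so $D^\times$ contains neither $Q_8$ nor $\SL_2(\F_5)$. Let $K$ be given by Lemma~\ref{lem:subfield}. For the same reason, $T = T(K/E)$ has odd order. Let $m$ be the largest divisor of $w_K$ prime to $w_E$. By Lemma~\ref{lem:cogalois}, we have $|T|_p \le [K:E]_p$ for $p \mid w_E$, and
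$$|T|_p \le [K:E(\zeta_m)]_p\, m_p \le [K:E]_p\, m_p/\delta_p \quad\text{for } p \nmid w_E.$$
Hence $|T| \le [K:E]\,m/\delta$, and we conclude since $[K:E] \le d$.
\end{proof}

\subsection{Algebras of even degree}

\begin{prop}\label{prop:even}
Assume that $d$ is even. Then one of the following holds.
\begin{enumerate}[(a)]
\item There is a field $E \subset K \subset D$ such that $|G_0| \le d^2 w_K/2$.
\item We have $D = D_0 \otimes_E D_1$, where $D_0 = (-1,-1)_E$ and $D_1$ has odd degree $d/2$, and $|G_0| \le 24\,|G_1|$ for some finite subgroup $G_1$ of $D_1^\times/E^\times$.
\item The same holds as in {\rm (b)}, with $60$ in place of $24$. In addition, $\sqrt5 \in E$ and $D_0^\times$ contains $\SL_2(\F_5)$.
\end{enumerate}
\end{prop}

\begin{proof}
If Lemma~\ref{lem:subfield} applies, then (a) follows from Lemma~\ref{lem:cogalois}~(i). Otherwise, $\Gt$ has a normal subgroup $S$ isomorphic to $Q_8$ or $\SL_2(\F_5)$. A copy of $Q_8$ in $S$ generates a subalgebra $D_0 \simeq (-1,-1)_E$. So $D = D_0 \otimes_E D_1$, where $D_1$ is the centraliser of $D_0$. The Brauer class of $D$ has order $d$ and is killed by $\mathrm{lcm}(2,d/2)$. Therefore $d/2$ is odd.

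The kernel of the action of $\Gt$ on $S$ is contained in $D_1^\times$. Let $G_1$ be its image in $G_0$, so that $G_0/G_1$ embeds in $\Aut(S)$. If $S = Q_8$, this gives (b).

Suppose that $S = \SL_2(\F_5)$. By Theorem~\ref{thm:amitsur}, the centre of the $\Q$-algebra generated by $S$ contains $\sqrt5$. This element lies in $D_1$, which has odd degree, so $\sqrt5 \in E$ and $S \subset D_0$. Conjugation by $\Gt$ then preserves the reduced trace $S \to E$. The group $\Aut(S)$ has order $120$, and its outer elements swap the two classes of elements of order $5$, whose traces are $(-1\pm\sqrt5)/2$. So $[G_0:G_1] \le 60$.
\end{proof}

\section{\bf The upper bound}\label{sec:upper}

In this section, we prove Theorem~\ref{thm:main}~(i). Let $A/k$ be absolutely simple of dimension $g$, and $D = \End^0(A_{\bar k})$. The variety $A_{\bar k}$ and its endomorphisms are defined over a subfield of $\bar k$ which embeds in $\C$, so we may use the notation and results of Section~\ref{sec:background}. The group $G = \Gal(k_A/k)$ acts faithfully on $D$. Let $H$ be its image in $\Aut(E)$, and $G_0$ the kernel. By the Skolem--Noether theorem, $G_0$ is a finite subgroup of $D^\times/E^\times$.

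If $d = 1$, then $|G| \le e \le 2g \le g\,a(g)$. The next two propositions cover the other cases.

\begin{prop}
If $d$ is even, then $|G| \le g\,a(g)$.
\end{prop}

\begin{proof}
By \eqref{eq:dim}, $ed$ divides $g$. We have $|G| \le e\,|G_0|$, and we apply Proposition~\ref{prop:even}. In case (a), we get $|G| \le g\,w_K$. This suffices, because $\varphi(w_K)$ divides $[K:\Q]$, which divides $ed$.

In cases (b) and (c), put $\kappa = 12$ and $\kappa = 30$ respectively. Let $m$ and $\delta$ be given by Proposition~\ref{prop:odd} for $D_1$ and $G_1$. Then
\begin{equation}\label{eq:exceptional}
|G| \le e\cdot 2\kappa\cdot\frac{d^2}{4}\cdot\frac m\delta = \frac{\kappa\, g\, m}{n\,\delta}.
\end{equation}

Assume first that $m > 1$. Then $K = E(\zeta_m) \subset D_1$ is a proper extension of $E$ of odd degree. Choose a prime $\ell \mid [K:E]$. Put $m' = \ell m$ if $\ell \mid w_E$, and $m' = m$ otherwise; in the latter case, $\ell \mid \delta$. In both cases, $m'$ is odd, $\zeta_{m'} \in K$ and $m/\delta \le m'/3$. Moreover, $2[K:\Q]$ divides $ed$, hence $g$.

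In case (b), we obtain $|G| \le 4m'g$, and $\varphi(4m') = 2\varphi(m')$ divides $g$. In case (c), we obtain $|G| \le 10m'g$. Here $5 \nmid m'$, for otherwise $\zeta_5 \in K$ and an element of order $5$ of $\SL_2(\F_5)$ would generate a non-cyclic finite abelian group. So $\Q(\zeta_{m'},\sqrt5)$ is a subfield of $K$ of degree $2\varphi(m')$, and $\varphi(10m') = 4\varphi(m')$ divides $g$.

Assume now that $m = 1$, so that $|G| \le \kappa g/n$. Note that $2en \mid g$. If $E$ is totally real, then $D = D_0$ is totally definite, and $n \ge 2$ by Theorem~\ref{thm:shimura}~(i). So $E$ is CM whenever $n = 1$.

In case (b), if $n \ge 2$, then $|G| \le 6g$ and $a(g) \ge 6$. If $n = 1$, then $e$ is even, so $4 \mid g$ and $a(g) \ge 12$. In case (c), $e$ is even, so $a(g) \ge 12$, which settles $n \ge 3$. If $n = 2$, then $8 \mid g$. If $n = 1$, then $E$ is a CM field containing $\sqrt5$, so $4 \mid e$ and again $8 \mid g$. In these last two cases, $a(g) \ge 30$.
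\end{proof}

\begin{prop}
If $d \ge 3$ is odd, then $|G| \le s(g)$.
\end{prop}

\begin{proof}
The field $E$ is CM, and $c$ is central in $\Aut(E)$. We have $c \notin H$. Indeed, composing an automorphism of $D$ which extends $c$ with a Rosati involution would give an $E$-linear anti-automorphism, and the Brauer class of $D$ would have order at most $2$. It follows that $|H| \le e/2$.

Let $m$ and $\delta$ be given by Proposition~\ref{prop:odd}. If $\varphi(m) \mid g$, then
$$|G| \le \frac e2\, d^2 m \le gm \le g\,a(g).$$
So assume that $\varphi(m) \nmid g$; in particular $m > 1$. Put $K = E(\zeta_m)$. In the sequence
$$\varphi(m),\quad [K:\Q],\quad ed,\quad 2g/d,$$
each term divides the next. As $\varphi(m) \nmid g$, they all have the same $2$-part, so $[K:\Q(\zeta_m)]$ is odd.

We first check that $(\delta,m)$ is admissible for $g$. An odd prime $\ell \mid w_E$ would be prime to $m$, and $\Q(\zeta_{\ell m}) \subset K$ would have even degree over $\Q(\zeta_m)$. So $w_E$ is a power of $2$, and $\delta$ is the product of all the primes dividing $[K:E]$. For $p \mid m$, the degree $[E(\zeta_p):E]$ is greater than $1$ and divides both $p-1$ and $[K:E]$. Hence $\gcd(\delta,p-1) > 1$. Finally, $\delta \mid d$, so $\delta^2 \mid g$ and $\varphi(m) \mid 2g/\delta$.

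We now improve the bound on $|H|$. Let $E_1 = E \cap \Q(\zeta_m)$. Then $[E:E_1] = [K:\Q(\zeta_m)]$ is odd, so $\Aut(E/E_1)$ has odd order. If $h \in H$ agreed with $c$ on $E_1$, then $hc$ would have odd order $t$, and $c = h^t$ would lie in $H$. So the image of $H$ in $\Gal(E_1/\Q)$ does not contain $c$. Its inverse image $U$ in $(\Z/m\Z)^\times$ has the same index, and does not contain $-1$. By definition of $\epsilon(m)$, there is $y \in (\Z/m\Z)^\times$ with $y^{\epsilon(m)/2} = -1$. The class of $y$ modulo $U$ has order $\epsilon(m)$, so $U$ has index at least $\epsilon(m)$. Therefore $|H| \le e/\epsilon(m)$, and
$$|G| \le \frac{e}{\epsilon(m)}\cdot\frac{d^2m}{\delta} \le g\cdot\frac{2m}{\delta\,\epsilon(m)} \le g\,b(g).\qedhere$$
\end{proof}

\section{\bf Descent along automorphisms of the endomorphism algebra}\label{sec:descent}

Let $A$ be an abelian variety over a field $L$. A \emph{semilinear automorphism} of $A$ is an automorphism of the scheme $A$ which lies over an automorphism of $L$ and preserves the zero section. It amounts to an isomorphism ${}^\sigma\!A \simeq A$ for some $\sigma \in \Aut(L)$, and it acts on $\End^0_L(A)$ by conjugation.

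\begin{lem}\label{lem:descent}
Let $A$ be an absolutely simple abelian variety over a finitely generated field $L$ of characteristic zero, all of whose endomorphisms are defined over $L$. Let $\Gamma$ be a finite group acting on $A$ by semilinear automorphisms, and $G$ its image in $\Aut(\End^0_L(A))$. Then there is an absolutely simple abelian variety $B$ of the same dimension over a number field $k$ such that $[k_B:k] = |G|$.
\end{lem}

\begin{proof}
Let $L' = L(t_u : u \in \Gamma)$ be a rational function field, on which $\Gamma$ acts through its action on $L$ and by permuting the variables. This action is faithful, so $L'$ is Galois with group $\Gamma$ over the finitely generated field $k = L'^{\,\Gamma}$. The diagonal action on $A_{L'}$ is a descent datum, which is effective since $A$ is projective. We obtain $B/k$ with $B_{L'} \simeq A_{L'}$, such that $\Gal(L'/k)$ acts on the endomorphisms through $G$. We conclude by Lemma~\ref{lem:specialise}.
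\end{proof}

The next statement allows us to test for symmetry on an abelian variety which need not be simple.

\begin{prop}\label{prop:deform}
Let $D$ be a division algebra over $\Q$ with an involution $*$, and $G$ a finite group of automorphisms of $(D,*)$. Let $\CO \subset D$ be an order stable under $G$ and $*$. Let $(A_0,\lambda_0)$ be a polarised abelian variety of dimension $g$ over a number field, with an action $\iota_0$ of $\CO$ on which the Rosati involution induces $*$. Suppose that:
\begin{enumerate}[1.]
\item every element of $G$ is induced by a semilinear automorphism of $A_0$ which preserves $\lambda_0$;
\item over $\C$, the action of $D$ satisfies the hypothesis of Theorem~\ref{thm:shimura}~{\rm (ii)}.
\end{enumerate}
Then there is an absolutely simple abelian variety $B$ of dimension $g$ over a number field $k$ such that $[k_B:k] = |G|$.
\end{prop}

\begin{proof}
Consider quadruples $(X,\lambda,\iota,\eta)$ over $\Q$-schemes. Here $X$ is an abelian scheme of dimension $g$, $\lambda$ is a polarisation of the same degree as $\lambda_0$, $\iota$ is an action of $\CO$ on which the Rosati involution induces $*$, and $\eta: (\Z/3\Z)^{2g} \simeq X[3]$. They have no non-trivial automorphisms, and are classified by a smooth $\Q$-scheme $M$, a disjoint union of PEL moduli spaces. Each connected component of $M(\C)$ is uniformised by one of the analytic families of Section~\ref{sec:background} (see \cite{shi63} and \cite[\S\S 5, 8]{kot92}).

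The finite group $G \times \GL_{2g}(\Z/3\Z)$ acts on $M$ by
$$(\alpha,\beta)\cdot(X,\lambda,\iota,\eta) = (X,\lambda,\iota\circ\alpha^{-1},\eta\circ\beta^{-1}).$$
By the universal property, the action lifts to the universal abelian scheme, and conjugation by the lift of $(\alpha,\beta)$ takes $\iota(a)$ to $\iota(\alpha(a))$.

Choose a level structure on $A_0$, to get a point $x \in M(\Qbar)$. Let $Y$ be the connected component of the $\Q$-scheme $M$ which contains $x$. It is integral, and contains all the Galois conjugates of $x$. By Condition (1), for every $\alpha \in G$ there is $\beta$ such that $(\alpha,\beta)\cdot x$ is a Galois conjugate of $x$. So the stabiliser $\Gamma$ of $Y$ surjects onto $G$.

Let $A$ be the generic fibre of the universal abelian scheme over $Y$. A very general point of the component of $Y(\C)$ through $x$ lies over the generic point of $Y$. So, by Condition (2), the geometric endomorphism algebra of $A$ is $D$. In particular, $A$ is absolutely simple and its endomorphisms are defined over $\Q(Y)$. We now apply Lemma~\ref{lem:descent} to $A$ and $\Gamma$.
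\end{proof}

\section{\bf Construction of the extremal varieties}\label{sec:lower}

\subsection{Complex multiplication}

\begin{prop}\label{prop:cm}
For every $g \ge 1$, there is an absolutely simple abelian variety $B$ of dimension $g$ over a number field $k$ with $[k_B:k] = 2g$.
\end{prop}

\begin{proof}
Choose a prime $p \equiv 2g+1 \bmod 4g$, and let $E$ be the subfield of $\Q(\zeta_p)$ of degree $2g$. It is a CM field, since $(p-1)/2g$ is odd. Write $\Gal(E/\Q) = \langle\sigma\rangle$. The CM type $\Sigma = \{1,\sigma,\ldots,\sigma^{g-1}\}$ has trivial stabiliser, so it is primitive. Let $\mathcal S$ be the set of isomorphism classes of pairs $(A,\iota)$ over $\Qbar$ with CM by $\CO_E$ of type $\Sigma$. Every such $A$ is simple with $\End(A) = \CO_E$, and $\Cl(E)$ acts simply transitively on $\mathcal S$ by $A \mapsto \ga\otimes_{\CO_E}A$.

Extend $\sigma$ to $\Qbar$, and define
$$\Theta(A,\iota) := ({}^\sigma\!A,\ {}^\sigma\!\iota\circ\sigma^{-1}).$$
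Since $E$ is abelian, $\Theta$ preserves the type. So it permutes $\mathcal S$, and it satisfies $\Theta(\ga\otimes A) = \sigma(\ga)\otimes\Theta(A)$. Only $p$ and $\infty$ ramify in $E$, with indices $2g$ and $2$, and $-1$ is not a norm from $E$. Chevalley's ambiguous class number formula \cite[Chapter 13, Lemma 4.1]{lan90} therefore gives
$$|\Cl(E)^{\sigma}| = \frac{2g\cdot 2}{2g\cdot 2} = 1.$$
So $\sigma-1$ is bijective on $\Cl(E)$, and $\Theta$ has a fixed point $(A,\iota)$.

Let $L$ be a finite Galois extension of $\Q$ over which $A$, $\iota$ and an isomorphism $\Theta(A,\iota) \simeq (A,\iota)$ are defined. This isomorphism gives a semilinear automorphism $\phi$ of $A/L$ which induces a generator of $\Gal(E/\Q)$. Some positive power of $\phi$ is $L$-linear, so it is a unit of $\CO_E$. This unit commutes with $\phi$, hence equals $\pm1$. Thus $\phi$ has finite order, and Lemma~\ref{lem:descent} applies to $\Gamma = \langle\phi\rangle$.
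\end{proof}

\subsection{Cyclic algebras with many automorphisms}
We treat two cases at once.
\begin{enumerate}
\item[(I)] $d = 2$, and $m \ge 3$ is such that $\varphi(m) \mid g$.
\item[(II)] $(d,m)$ is admissible for $g$.
\end{enumerate}
Put $r = 2g/(d\varphi(m))$. Let $F$ be a totally real cyclic field of degree $r$ whose conductor is prime to $m$, and $K = F(\zeta_m)$. Then $[K:\Q] = 2g/d$, $\CO_K = \CO_F\otimes\Z[\zeta_m]$ and
$$\Gal(K/\Q) = (\Z/m\Z)^\times\times\Gal(F/\Q).$$
We choose $\tau \in \Gal(K/\Q)$ of order $d$, and a subfield $E_0$ of $E := K^{\tau}$, as follows.

In Case (I), we take $\tau = c$ and $E_0 = \Q$.

In Case (II), let $x \in (\Z/m\Z)^\times$ have order $\gcd(d,\varphi(m_p))$ modulo $m_p$ for each prime $p \mid m$, and let $y \in \Gal(F/\Q)$ have order $\gcd(d,r)$. Since $d$ is squarefree and divides $\varphi(m)r$, the element $\tau = (x,y)$ has order $d$. By admissibility, $x-1$ is prime to $m$. Choose $p \mid m$ such that $(p-1)/\epsilon(m)$ is odd, and let $E_0$ be the subfield of $\Q(\zeta_p)$ of degree $\epsilon(m)$. It is a CM field, and it is fixed by $\tau$ since $d$ is odd.

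In both cases, we have
\begin{equation}\label{eq:norm}
\mathrm N_{K/E}(\zeta_m) = 1.
\end{equation}
This is clear in Case (I). In Case (II), it holds because $m$ divides $x^d-1$ and is prime to $x-1$.

Let $q$ be a prime, unramified in $K$, whose Frobenius is $\tau$. It splits completely in $E$. In Case (I), we put $\theta = \nu = q$. In Case (II), we pick a prime $\gq \mid q$ of $E_0$, and $\pi \in E_0^\times$ with valuation $1$ at $\gq$ and $0$ at $\bar\gq$; we put $\theta = \pi/\bar\pi$ and $\nu = 1$. In both cases, $\theta \in E_0$ and $\theta\bar\theta = \nu^d$. We define
$$D := \bigoplus_{i=0}^{d-1}Kj^i,\qquad j^d = \theta,\qquad jz = \tau(z)j\quad(z \in K).$$
There is a prime of $E$ which is inert in $K$ and at which $\theta$ has valuation $1$. The local invariant of $D$ there has order $d$, so $D$ is a division algebra with centre $E$. In Case (I), it is totally indefinite, as $\theta > 0$.

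Since $\theta\bar\theta = \nu^d$, there is an involution of $D$ such that $z^* = \bar z$ for $z\in K$ and $j^* = \nu j^{-1}$. Every $h \in \Gal(K/E_0)$ extends to an automorphism of $D$ fixing $j$. By \eqref{eq:norm}, every $m$-th root of unity $\zeta$ defines an automorphism $u_\zeta$ of $D$ which fixes $K$ pointwise and sends $j$ to $\zeta j$. All these automorphisms commute with $*$. They generate a group
$$G \simeq \Z/m\Z\rtimes\Gal(K/E_0),\qquad |G| = \begin{cases} gm & \text{in Case (I)},\\ 2gm/(d\,\epsilon(m)) & \text{in Case (II)}.\end{cases}$$
The lattice $\Lambda = \sum_{i=0}^{d-1}\left(\CO_Kj^i + \CO_K(j^*)^i\right)$ is an $\CO_K$-bimodule, stable under $G$ and $*$. For an integer $N \ge 1$ such that $N\Lambda^2 \subset \Lambda$, we get an order $\CO := \CO_K + N\Lambda$, which is also stable under $G$ and $*$.

\subsection{A symmetric CM point}

\begin{prop}\label{prop:cyclic}
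In Cases {\rm (I)} and {\rm (II)}, there is an absolutely simple abelian variety $B$ of dimension $g$ over a number field $k$ with $[k_B:k] = |G|$.
\end{prop}

\begin{proof}
We construct an abelian variety $A_0$ to which Proposition~\ref{prop:deform} applies. The $m$-th roots of unity act on the curve $v^2 = u^m+1$ over $\Q$ by $u \mapsto \zeta u$. The forms $u^{t-1}du/v$, with $0<t<m/2$, are a basis of its regular differentials. So each faithful character of this group occurs exactly once in the first homology. These characters cut out an abelian subvariety $J$ of the Jacobian, which is defined over $\Q$. It has CM by $\Z[\zeta_m]$, of type
$$\Sigma = \{t \in (\Z/m\Z)^\times : 0<t<m/2\},$$
and $\Gal(\Qbar/\Q)$ acts on $\Z[\zeta_m] \subset \End(J_{\Qbar})$ in the natural way. The canonical polarisation restricts to a polarisation of $J$ over $\Q$, whose Rosati involution induces $c$ on $\Z[\zeta_m]$.

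Let $X$ be the base change of $\CO_F\otimes_\Z J$ to $\Q(\zeta_m)$. The trace form of $F$ and the polarisation of $J$ give a polarisation $\lambda$ of $X$. The variety $X$ has CM by $\CO_K$, of the type $\Sigma_K$ induced from $\Sigma$, and the Rosati involution induces $c$ on $K$. An element $h = (h_1,h_2)$ of $\Gal(K/\Q)$ acts on $X$ through $h_1$ on the base field and $h_2$ on $\CO_F$. This gives a semilinear automorphism $\phi_h$ which preserves $\lambda$ and induces $h$ on $\CO_K$.

Now put
$$A_0 := \CO\otimes_{\CO_K}X.$$
This is an abelian variety of dimension $d[K:\Q]/2 = g$, with a left action of $\CO$. Up to isogeny, it is the direct sum of the $j^i\otimes X$ for $0 \le i<d$. We give the $i$-th summand the polarisation $\nu^i\lambda$, and let $\lambda_0$ be a multiple of their sum which is a polarisation of $A_0$. An element $z \in K$ has adjoint $\bar z$. Since $\theta\bar\theta = \nu^d$, multiplication by $j$ is a similitude of multiplier $\nu$, so its adjoint is $\nu j^{-1}$. Thus the Rosati involution induces $*$ on $D$.

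For $h \in \Gal(K/E_0)$, the semilinear automorphism $h\otimes\phi_h$ of $A_0$ preserves $\lambda_0$ and induces $h$ on $\CO$. The automorphism $u_\zeta\otimes1$ induces $u_\zeta$ on $\CO$. It preserves $\lambda_0$, because it acts on each summand by a root of unity. So Condition (1) of Proposition~\ref{prop:deform} holds.

In Case (I), Condition (2) holds because $D$ is totally indefinite. In Case (II), the integer $r_\rho$ is the number of elements of $\Sigma_K$ which extend $\rho$. Suppose that $r_\rho \in \{0,d\}$ for all $\rho$. Then $\Sigma_K$ is stable under $\tau$, so $x\Sigma = \Sigma$. As $m$ is odd, this implies that, for all $i \ge 0$, we have $2^i \in \Sigma$ if and only if $2^ix \in \Sigma$. In other words, the fractional parts of $1/m$ and $x/m$ have the same binary expansion. So $x \equiv 1 \bmod m$, which is false. Hence Condition (2) holds in this case too.
\end{proof}

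\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved in Section~\ref{sec:upper}. If $a(g) = 2$, then the degree $g\,a(g)$ is attained by Proposition~\ref{prop:cm}. If $a(g) \ge 3$, it is attained by Case (I) of Proposition~\ref{prop:cyclic}. If $b(g) \ne 0$, then the degree $g\,b(g)$ is attained by Case (II). This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If the odd part of $g$ is squarefree, there is no admissible pair. If $g$ is odd, then $a(g) = 2$. In general, an admissible pair satisfies $\varphi(m) \le g$ and $2m/(d\,\epsilon(m)) \le m$, so
$$s(g) \le g\cdot\max\{m : \varphi(m) \le g\}.$$
On the other hand, $s(\varphi(m)) \ge m\,\varphi(m)$ for all $m$. The last assertion now follows from Landau's theorem that $\limsup m/(\varphi(m)\log\log m) = e^\gamma$ (see \cite[Theorem 328]{hw}).
\end{proof}

\section{\bf Examples}\label{sec:examples}

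The first values of $s(g)$ are listed in Table~\ref{table:values}.

\begin{table}[ht]
\caption{The largest degree of the endomorphism field of an absolutely simple abelian variety of dimension $g$.}
\label{table:values}
\begin{tabular}{c|rrrrrrrrrrrr}
\toprule
$g$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\
\midrule
$a(g)$ & 2 & 6 & 2 & 12 & 2 & 18 & 2 & 30 & 2 & 22 & 2 & 42\\
$s(g)$ & 2 & 12 & 6 & 48 & 10 & 108 & 14 & 240 & 21 & 220 & 22 & 504\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Quaternionic multiplication}
For $g = 2$ and $m = 6$, we may take $q = 2$. Then $D = (-3,2)_\Q$ is the quaternion algebra of discriminant $6$, and $G$ is dihedral of order $12$, in agreement with \cite{fkrs12}. For $g = 4$ and $m = 12$, we get a quaternion algebra over $\Q(\sqrt3)$, and the group $\Z/12\Z\rtimes(\Z/12\Z)^\times$ of order $48$.

\subsection{A division algebra of degree three}
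The smallest dimension with an admissible pair is $g = 9$, where $(d,m) = (3,7)$. Here $K = \Q(\zeta_7)$, the algebra $D$ has degree $3$ over $\Q(\sqrt{-7})$, and $G$ is the non-abelian group of order $21$. A commutative endomorphism algebra would give degree at most $18$.

\subsection{An even dimension in which $b(g)$ dominates}
Let $g = 686 = 2\cdot7^3$. The only primes $p$ with $(p-1) \mid g$ are $2$ and $3$, and $a(g) = 6$. The only admissible pair is $(7,197)$, for which $\epsilon(197) = 4$. So
$$s(686) = 7^2\cdot197 = 9653,$$
whereas $g\,a(g) = 4116$.

\end{document}
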